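\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\ai}{\text{I}}
\newcommand{\ait}{\text{II}}
\newcommand{\cF}{c_{\text{\tiny$\mathcal{F}$}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\W}{\text{W}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bd}{\boldsymbol{\delta}}

\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{Gluing of Virtual States and a Short Proof of the Regularity and
Completeness of Multi-indexed Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Odake and Sasaki that the
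{\em multi-indexed} Laguerre and Jacobi polynomials are complete orthogonal
systems with a regular weight. All the virtual states are deleted at once,
and no intermediate Hamiltonian is formed. A combination of type I states,
which is well behaved at the left boundary, is {\em glued} to a combination
of type II states, which is well behaved at the right boundary. Parseval's
identity for the glued function shows both that the Wronskian has no zero
and that the new eigenfunctions are complete.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

We give a short proof of the main theorem of Odake and Sasaki \cite{os} on
the {\em multi-indexed} Laguerre and Jacobi polynomials, which extend the
exceptional orthogonal polynomials \cite{xop,gkm}. They are Wronskians built
from one classical polynomial and several {\em virtual states}. These are
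negative energy solutions, of two types I and II, for the radial oscillator
or the Darboux-P\"oschl-Teller potential. The theorem has two principal
assertions. First, the Wronskian of the virtual states has no zero in the
physical interval, so the deformed Hamiltonian is {\em regular}. Second, the
new polynomials give a {\em complete} orthogonal set of its eigenfunctions,
with the original eigenvalues and with explicit norms. We also prove the
accompanying statements on the degrees, the nodes, the differential equation
and shape invariance.

In \cite{os} the virtual states are deleted one after another, in the manner
of Crum, Krein and Adler \cite{crum,adler}. At each step one has to check
that the remaining virtual states are still nodeless and that neither they
nor their reciprocals are normalisable. Pairs of different types need a
separate comparison of signs at the two boundaries. These checks are only
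indicated in \cite{os}. For the Laguerre case, two steps were treated in
\cite{gkm}, and regularity for any number of steps was proved by Grandati and
by Grandati and Quesne \cite{gq}. The latter combine disconjugacy with an
inductive evaluation of the constant term of the denominator polynomial.
Dur\'an \cite{duran} treats more general families as limits of exceptional
Meixner and Hahn polynomials. The completeness proofs in \cite{gkm,duran}
first characterise the linear span of the polynomials by conditions at the
complex zeros of the denominator, a step which is delicate at multiple zeros
\cite{corr}. A general criterion for the Jacobi case is announced in
\cite{ggm}, with the proof deferred.

Our proof has no induction on the number of virtual states. Let $Q$ be the
monic polynomial whose roots are their energies. Then $Q(\cH)$ is a positive
operator, $\cH$ being the original Hamiltonian. We apply it to a function
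which equals a type I combination on the left and a type II combination on
the right. A zero of the Wronskian would make the expectation value of
$Q(\cH)$ in such a function arbitrarily small, which is impossible. Every
test function is the Darboux-Crum transform of such a function, and this
gives completeness. No boundary signs are computed, the span of the
polynomials is not described, and the nodelessness of the individual virtual
states is not needed as an input. Apart from elementary analysis and
determinant identities, we use only the standard properties of the classical
polynomials, including their completeness \cite{szego}.

Several ingredients are old. Cutting off a solution at a zero is the
classical variational argument for disconjugacy, known for higher order
equations too \cite{coppel}; see \cite{bl} for its use with a Darboux
transformation. Gesztesy, Simon and Teschl \cite{gst} patch one left and one
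right solution at a zero of their Wronskian, and this is the closest
precedent we know for the gluing. Positivity of $Q$ on the spectrum is the
condition of Krein and Adler \cite{adler} and underlies Dur\'an's
admissibility \cite{duran}. The operator identities \eqref{susy} belong to
higher order supersymmetry \cite{susy}, the degree count is standard
\cite{gq,duran,bonneux}, and the node count is Crum's argument \cite{crum}.
What we add is the gluing of arbitrarily many states of both types, and its
use for regularity and completeness together.

Section two gives the argument for a general Hamiltonian, under two
assumptions on integration by parts. Section three states the theorem for the
Laguerre and Jacobi systems, verifies the assumptions and derives the
explicit formulas. A summary and some comments close the Letter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluing Scheme for Virtual States Deletion}
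\label{sec:glue}

All functions are real, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L^2(x_1,x_2)$. Let $\cH=-\partial_x^2+U(x)$, with $U$ analytic in
$x_1<x<x_2$, have a complete orthogonal set of eigenfunctions,
\begin{equation}
  \cH\phi_n=\cE_n\phi_n,\quad(\phi_m,\phi_n)=h_n\delta_{mn},\quad
  0=\cE_0<\cE_1<\cdots.
\end{equation}
Take $k=M+N\ge1$ linearly independent solutions, the virtual states,
\begin{equation}
  \cH u_j=\tE_ju_j,\quad\tE_j<0\quad(j=1,\ldots,k).
\end{equation}
The first $M$ are called type I and span a space $V^\ai$. The other $N$ are
called type II and span $V^\ait$. We put $V\eqdef V^\ai\oplus V^\ait$ and
\begin{equation}
  Q^\ai(z)\eqdef\prod_{j\le M}(z-\tE_j),\quad
  Q^\ait(z)\eqdef\prod_{j>M}(z-\tE_j),\quad Q\eqdef Q^\ai Q^\ait,
\end{equation}
so that $Q^\ai(\cH)$ annihilates $V^\ai$ and $Q^\ait(\cH)$ annihilates
$V^\ait$.

Let $\cS$ be the space of smooth functions on $(x_1,x_2)$ which agree near
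$x_1$ with a finite combination of eigenfunctions and type I states, and near
$x_2$ with a finite combination of eigenfunctions and type II states. It
contains every $\phi_n$ and is invariant under $\cH$. Our first assumption
says that each type is well behaved at its own boundary:
\begin{equation}
  \cS\subset L^2,\quad(\cH\psi_1,\psi_2)=(\psi_1,\cH\psi_2)\quad
  (\psi_1,\psi_2\in\cS).
  \label{B1}
\end{equation}
For $\psi\in\cS$ with coefficients $\gamma_n\eqdef(\psi,\phi_n)/h_n$,
Parseval's identity then gives
\begin{equation}
  \bigl(Q^\ai(\cH)\psi,Q^\ait(\cH)\psi\bigr)=\bigl(\psi,Q(\cH)\psi\bigr)
  =\sum_{n=0}^\infty Q(\cE_n)h_n\gamma_n^2\ge Q(0)\|\psi\|^2,
  \label{parseval}
\end{equation}
where $Q(0)>0$.

\paragraph{Regularity}
We show that {\em the Wronskian $\cW\eqdef\W[u_1,\ldots,u_k]$ has no zero in
$(x_1,x_2)$}. Suppose that $\cW(x_0)=0$. Then some non-zero
$v=v^\ai+v^\ait\in V$ vanishes at $x_0$ to order at least $k$. Fix a smooth
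function $\chi(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For small
$\epsilon>0$ put $\chi_\epsilon(x)\eqdef\chi((x-x_0)/\epsilon)$ and
\begin{equation}
  \psi_\epsilon\eqdef\chi_\epsilon v-v^\ai=(\chi_\epsilon-1)v+v^\ait.
  \label{glue}
\end{equation}
This function equals $-v^\ai$ on the left and $v^\ait$ on the right, so it
lies in $\cS$. Of the two functions
\begin{equation}
  Q^\ai(\cH)\psi_\epsilon=Q^\ai(\cH)(\chi_\epsilon v),\quad
  Q^\ait(\cH)\psi_\epsilon=Q^\ait(\cH)\bigl((\chi_\epsilon-1)v\bigr),
\end{equation}
the first vanishes for $x<x_0-\epsilon$ and the second for $x>x_0+\epsilon$.
For $|x-x_0|\le\epsilon$ we have $\partial_x^iv=O(\epsilon^{k-i})$ and
$\partial_x^i\chi_\epsilon=O(\epsilon^{-i})$ for each $i\ge0$. There the two
functions are $O(\epsilon^{k-2M})$ and $O(\epsilon^{k-2N})$, and their product
is $O(1)$. Their inner product is therefore $O(\epsilon)$, and
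\eqref{parseval} forces $\|\psi_\epsilon\|\to0$. But
\begin{equation*}
  \lim_{\epsilon\to0}\|\psi_\epsilon\|^2
  =\int_{x_1}^{x_0}\!dx\,(v^\ai)^2+\int_{x_0}^{x_2}\!dx\,(v^\ait)^2>0,
\end{equation*}
because $v^\ai$ and $v^\ait$ are analytic and not both zero. This
contradiction proves the claim.

\paragraph{Eigenfunctions and norms}
We may now define two operators with analytic coefficients in $(x_1,x_2)$,
\begin{equation}
  \hA\psi\eqdef\frac{\W[u_1,\ldots,u_k,\psi]}{\cW}
  =\sum_{j=0}^ka_j\partial_x^j\psi,\quad
  \cH_\cD\eqdef\cH-2\bigl(\partial_x^2\log|\cW|\bigr).
\end{equation}
Here $a_k=1$, $a_{k-1}=-\partial_x\log|\cW|$ and $\ker\hA=V$. With $\dagger$
denoting the formal adjoint, they satisfy the familiar identities
\begin{equation}
  \hA\cH=\cH_\cD\hA,\qquad\hA^\dagger\hA=Q(\cH).
  \label{susy}
\end{equation}
We include a direct proof. In $\hA\cH-\cH_\cD\hA$ the terms of order $k+2$ and
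$k+1$ cancel, and the coefficient of $\partial_x^k$ is
$2\partial_xa_{k-1}+2\partial_x^2\log|\cW|=0$. An operator of order less than
$k$ which annihilates $V$ is zero, so the first identity holds. It follows,
on taking adjoints, that $\hA^\dagger\hA$ commutes with $\cH$. A formally
self-adjoint operator commuting with $\cH$ has even order and a constant
leading coefficient. By subtracting multiples of powers of $\cH$ we see that
it is a polynomial in $\cH$. Thus $\hA^\dagger\hA=R(\cH)$ with $R$ monic of
degree $k$, and $\hA u_j=0$ gives $R(\tE_j)=0$. An energy $\tE$ occurs at most
twice among the $\tE_j$. If it occurs twice, $\hA$ annihilates all of
$\ker(\cH-\tE)$, so $\hA=B(\cH-\tE)$ for a differential operator $B$. Then
$R(\cH)=(\cH-\tE)B^\dagger B(\cH-\tE)$, so $B^\dagger B$ also commutes with
$\cH$ and is a polynomial in it, and $(z-\tE)^2$ divides $R$. Hence $R=Q$.

Our second assumption is that $\hA$ can be integrated by parts on $\cS$:
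\begin{equation}
  \hA\cS\subset L^2,\quad
  (\hA\psi_1,\hA\psi_2)=(\psi_1,\hA^\dagger\hA\psi_2)\quad
  (\psi_1,\psi_2\in\cS).
  \label{B2}
\end{equation}
By \eqref{susy} and \eqref{B2}, the functions $\phi_{\cD,n}\eqdef\hA\phi_n$
satisfy
\begin{equation}
  \cH_\cD\phi_{\cD,n}=\cE_n\phi_{\cD,n},\quad
  (\phi_{\cD,m},\phi_{\cD,n})=Q(\cE_n)h_n\delta_{mn}.
  \label{eig}
\end{equation}

\paragraph{Completeness}
We show that {\em the set $\{\phi_{\cD,n}\}$ is complete in $L^2(x_1,x_2)$}.
Let $\theta$ be smooth with compact support in $(x_1,x_2)$. The regular linear
equation $\hA y=\theta$ has a solution $y$ which vanishes to the left of this
support. To the right of the support, $y$ equals some element $v^\ai+v^\ait$ of
$\ker\hA=V$. As in \eqref{glue}, the function $\psi\eqdef y-v^\ai$ equals
$-v^\ai$ on the left and $v^\ait$ on the right. So $\psi\in\cS$ and
$\hA\psi=\theta$. Applying \eqref{B2}, \eqref{susy} and \eqref{parseval} to
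$\psi-\sum_{n\le m}\gamma_n\phi_n$, we obtain
\begin{equation}
  \Bigl\|\theta-\sum_{n\le m}\gamma_n\phi_{\cD,n}\Bigr\|^2
  =\sum_{n>m}Q(\cE_n)h_n\gamma_n^2\to0\quad(m\to\infty).
\end{equation}
Such functions $\theta$ are dense in $L^2$, and the claim follows. In
particular $\cH_\cD$ is essentially self-adjoint on the span of the
$\phi_{\cD,n}$ and is iso-spectral to $\cH$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-indexed Polynomials of Laguerre and Jacobi Type}
\label{sec:LJ}

We treat the Laguerre (L) and Jacobi (J) systems in parallel, in the
normalisation of \cite{os}. The parameters are $\bl=g$ for L and $\bl=(g,h)$
for J, with $g,h>\frac12$. The eigenfunctions are
$\phi_n=\phi_0(x;\bl)P_n(\eta(x);\bl)$, where
\begin{align}
  \text{L}:\ \ &U=x^2+\frac{g(g-1)}{x^2}-1-2g,\quad0<x<\infty,\n
  &\phi_0=e^{-x^2/2}x^g,\quad\eta=x^2,\quad P_n=L_n^{(g-\frac12)}(\eta),\n
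  &\cE_n=4n,\quad h_n=\frac{\Gamma(n+g+\frac12)}{2\,n!},\\
  \text{J}:\ \ &U=\frac{g(g-1)}{\sin^2x}+\frac{h(h-1)}{\cos^2x}-(g+h)^2,\quad
  0<x<\frac\pi2,\n
  &\phi_0=(\sin x)^g(\cos x)^h,\quad\eta=\cos2x,\quad
  P_n=P_n^{(g-\frac12,h-\frac12)}(\eta),\n
  &\cE_n=4n(n+g+h),\quad
  h_n=\frac{\Gamma(n+g+\frac12)\Gamma(n+h+\frac12)}
  {2\,n!\,(2n+g+h)\Gamma(n+g+h)}.
\end{align}
They form a complete orthogonal set in $L^2$ \cite{szego}. We also set
\begin{align*}
  \text{L}:\ \ &\bd=1,&&\cF=2,&&c_1(\eta;\bl)=g+\tfrac12-\eta,&&c_2=\eta,\\
  \text{J}:\ \ &\bd=(1,1),&&\cF=-4,&&c_1(\eta;\bl)=h-g-(g+h+1)\eta,
  &&c_2=1-\eta^2.
\end{align*}
The virtual states of type I are $\phi_0\mu_d(\eta)$ and those of type II are
$\phi_0\nu_d(\eta)$, $d\in\mathbb{Z}_{\ge0}$, with
\begin{align}
  \text{L}:\ \ &\mu_d=e^\eta P_d(-\eta;g),
  &&\tE^\ai_d=-4(g+d+\tfrac12),\n
  &\nu_d=\eta^{\frac12-g}P_d(\eta;1-g),
  &&\tE^\ait_d=-4(g-d-\tfrac12),\label{vsL}\\
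  \text{J}:\ \ &\mu_d=\bigl(\tfrac{1+\eta}2\bigr)^{\frac12-h}P_d(\eta;g,1-h),
  &&\tE^\ai_d=-4(g+d+\tfrac12)(h-d-\tfrac12),\n
  &\nu_d=\bigl(\tfrac{1-\eta}2\bigr)^{\frac12-g}P_d(\eta;1-g,h),
  &&\tE^\ait_d=-4(g-d-\tfrac12)(h+d+\tfrac12).\label{vsJ}
\end{align}
They are solutions with these energies because, up to additive constants,
$g\to1-g$ and $h\to1-h$ preserve $\cH$, and $x\to ix$ reverses its sign for L.

Fix $\cD=\{d^\ai_1,\ldots,d^\ai_M,d^\ait_1,\ldots,d^\ait_N\}$. We assume that
the energies are negative,
\begin{equation}
  d^\ait_j<g-\tfrac12\ \ :\text{L, J},\qquad d^\ai_j<h-\tfrac12\ \ :\text{J},
  \label{bound}
\end{equation}
and that the states are {\em distinct}, meaning that no two of the same type
have the same energy. The bounds imposed in \cite{os} imply \eqref{bound}.
Distinctness is necessary. Two states of the same type and energy are
proportional, since their Wronskian is constant and tends to zero at one
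boundary, and then all the polynomials below vanish identically. For J with
$g-h\in\mathbb{Z}$ this can happen for different labels. Note that
\begin{equation}
  \cE_n(\bl)-\tE_j(\bl)=-\tE_j(\bl+n\bd),
  \label{Eshift}
\end{equation}
so both assumptions persist under $\bl\to\bl+\bd$.

Let $F$ stand for the list
$\mu_{d^\ai_1},\ldots,\mu_{d^\ai_M},\nu_{d^\ait_1},\ldots,\nu_{d^\ait_N}$.
The denominator polynomial and the multi-indexed polynomials are defined by
Wronskians in $\eta$:
\begin{align}
  &\Xi_\cD(\eta;\bl)\eqdef G(\eta;\bl)\,\W[F],\qquad
  P_{\cD,n}(\eta;\bl)\eqdef G(\eta;\bl+\bd)\,\W[F,P_n],\label{def}\\
  &G(\eta;\bl)\eqdef\left\{\begin{array}{ll}
  e^{-M\eta}\eta^{(M+g-\frac12)N}&:\text{L}\\[2pt]
  \bigl(\frac{1-\eta}2\bigr)^{(M+g-\frac12)N}
  \bigl(\frac{1+\eta}2\bigr)^{(N+h-\frac12)M}&:\text{J}
  \end{array}\right..\nonumber
\end{align}
Put $s\eqdef M-N$, and let $\bl'$ be $g+s$ for L and $(g+s,h-s)$ for J. The
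classical weight $w$ is given by $w(\eta;\bl)|d\eta|=\phi_0(x;\bl)^2dx$, and
\begin{equation}
  \ell\eqdef\sum_{j=1}^Md^\ai_j+\sum_{j=1}^Nd^\ait_j
  -\binom M2-\binom N2+MN.
\end{equation}

\medskip\noindent{\bf Theorem} (Odake and Sasaki \cite{os}).
{\em For distinct virtual states satisfying \eqref{bound} the following hold.
\begin{enumerate}
\item[\rm(a)] $\Xi_\cD$ and $P_{\cD,n}$ are polynomials, and $\Xi_\cD$ has no
zero in $[0,\infty)$ for {\rm L} and none in $[-1,1]$ for {\rm J}.
\item[\rm(b)] The $P_{\cD,n}$, $n\ge0$, are a complete orthogonal system on
this interval for the weight $w(\eta;\bl')/\Xi_\cD^2$, with
\begin{equation}
  \int d\eta\,\frac{w(\eta;\bl')}{\Xi_\cD^2}P_{\cD,m}P_{\cD,n}
  =h_n\delta_{mn}\prod_{j=1}^k\frac{\cE_n-\tE_j}{\cF^2}.
  \label{norm}
\end{equation}
\item[\rm(c)] They satisfy $\widetilde\cH_\cD P_{\cD,n}=\cE_nP_{\cD,n}$, where
\begin{align}
  -\tfrac14\widetilde\cH_\cD&=c_2\partial_\eta^2
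  +\Bigl(c_1(\eta;\bl')-2c_2\frac{\partial_\eta\Xi_\cD}{\Xi_\cD}\Bigr)
  \partial_\eta\n
  &\quad+c_2\frac{\partial_\eta^2\Xi_\cD}{\Xi_\cD}
  -c_1(\eta;\bl'-\bd)\frac{\partial_\eta\Xi_\cD}{\Xi_\cD}.
  \label{ode}
\end{align}
\item[\rm(d)] For {\rm L}, $\deg\Xi_\cD=\ell$ and $\deg P_{\cD,n}=\ell+n$. The
same holds for {\rm J} if each chosen $P_d$ in \eqref{vsJ} has degree $d$ and
$d^\ai_i-d^\ait_j\ne h-g$ for all $i,j$, in particular if
$g-h\notin\mathbb{Z}$. Otherwise both degrees are lower.
\item[\rm(e)] $\cH_\cD$ is shape invariant, with the relations
\eqref{lowest}--\eqref{shape} below, and $P_{\cD,n}$ has exactly $n$ zeros
inside the interval, all simple.
\end{enumerate}}

\noindent
By \eqref{Eshift}, the norm \eqref{norm} agrees with the product formula of
\cite{os}. The proviso in (d) is not stated in \cite{os} but cannot be
omitted; compare \cite{duran,bonneux}.

We shall use one elementary fact about Wronskians, both at $t=0$ and at
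$t=\infty$. Suppose that $y_l(t)$, $l=1,\ldots,m$, is $t^{r_l}$ times a
convergent power series in $t$ (respectively $1/t$) with constant term
$\beta_l$. Then $\det(\partial_t^{i_a}y_l)_{a,l}$ is $t^{\sum r_l-\sum i_a}$
times a series of the same kind, and Vandermonde's formula gives
\begin{equation}
  \W[y_1,\ldots,y_m]=t^{\sum r_l-\binom m2}
  \Bigl(\prod_l\beta_l\prod_{l<l'}(r_{l'}-r_l)+O(t^{\pm1})\Bigr).
  \label{vdm}
\end{equation}

\paragraph{Boundary behaviour}
Say that $\psi$ has {\em exponent} $r$ if $x^{-r}\psi$ is even, analytic and
non-zero at $x=0$. If $r\ne g,1-g$, then $\cH\psi$ has exponent $r-2$, as its
leading coefficient acquires the factor $g(g-1)-r(r-1)$. The exponents of
the non-zero elements of $V^\ai$ lie in $g+2\mathbb{Z}_{\ge0}$. Those of
$V^\ait$ lie in $1-g+2\mathbb{Z}_{\ge0}$ and are at most
$1-g+2\max_jd^\ait_j<g$, because the order of a zero of a polynomial does not
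exceed its degree. By distinctness the two spaces have dimensions $M$ and $N$,
so Gaussian elimination shows that they have exactly $M$ and $N$ exponents.
Both spaces are invariant under $\cH$, so there are no gaps and the exponents
are
\begin{equation}
  V^\ai:\ g,\,g+2,\ldots,g+2M-2,\qquad
  V^\ait:\ 1-g,\,3-g,\ldots,2N-1-g<g.
  \label{exps}
\end{equation}
In particular the $k$ states are linearly independent. Using a basis of $V$
with these exponents in \eqref{vdm} and in the minors $\pm a_j\cW$, we find
that $x^{k-j}a_j$ is analytic at $x=0$ and that $\cW$ has exact order
\begin{equation}
  p(g,s)\eqdef sg+\tfrac12s(s-1)
  \label{order}
\end{equation}
there.

Near $x=0$, any $\psi\in\cS$ is $x^g$ times an even analytic function. The
boundary terms in \eqref{B1} are thus $O(x^{2g-1})$ and vanish. By
\eqref{exps} we can remove the first $M$ terms of the series of $\psi$ by
subtracting an element of $V^\ai$, which does not change $\hA\psi$. Hence
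\begin{equation}
  \hA\psi=x^{g+2M-k}\times\text{analytic}=x^{g+s}\times\text{analytic}.
  \label{Apsi}
\end{equation}
Each boundary term in \eqref{B2} is of the form
\begin{equation*}
  \pm\partial_x^i\psi_1\cdot\partial_x^{j-1-i}(a_j\hA\psi_2)
  =O(x^{2g+1-2N})\quad(0\le i<j\le k).
\end{equation*}
The inequality in \eqref{exps} says $2g+1-2N>0$. So these terms vanish at
$x=0$, and \eqref{Apsi} is square integrable there.

For J, the reflection $x\to\frac\pi2-x$ exchanges $(g,M,\ai)$ with
$(h,N,\ait)$ and gives the corresponding results at $x=\frac\pi2$. For L and
large $x$, any $\psi\in\cS$ is $e^{-x^2/2}$ times a finite sum of powers of
$x$. The $a_j$ are rational, since each $\partial_xu_j/u_j$ is. So all the
integrals converge at infinity and the boundary terms vanish there. This
proves \eqref{B1} and \eqref{B2}, and all of section~\ref{sec:glue} applies.

\paragraph{Proof of (a), (b) and (c)}
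The change of variables formula
\begin{equation*}
  \W[\phi_0y_1,\ldots,\phi_0y_m](x)
  =\phi_0^m(\partial_x\eta)^{\binom m2}\W[y_1,\ldots,y_m](\eta),
\end{equation*}
together with $\partial_x\eta=\cF\phi_0(x;\bl+\bd)/\phi_0(x;\bl)$, turns
\eqref{def} into
\begin{align}
  \cW&=\cF^{\binom k2}\,\Xi_\cD\times\left\{\begin{array}{ll}
  e^{sx^2/2}x^{p(g,s)}&:\text{L}\\[2pt]
  (\sin x)^{p(g,s)}(\cos x)^{p(h,-s)}&:\text{J}
  \end{array}\right.,\label{WXi}\\
  \phi_{\cD,n}&=\cF^k\,\phi_0(x;\bl')\,\frac{P_{\cD,n}}{\Xi_\cD}.
  \label{phiP}
\end{align}
In \eqref{def} the factor $G$ cancels the exponentials and the non-integer
powers. So $\Xi_\cD$ and $P_{\cD,n}$ are rational, with possible poles only at
$\eta=0$ for L and $\eta=\pm1$ for J. At these points $\Xi_\cD$ is finite and
non-zero by \eqref{order} and \eqref{WXi}, and $P_{\cD,n}$ is finite by
\eqref{Apsi} and \eqref{phiP}. Since $\cW$ has no interior zero, (a) follows.

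By \eqref{phiP}, statement (b) is the orthogonality \eqref{eig} and the
completeness of $\{\phi_{\cD,n}\}$, written in the variable $\eta$.

From \eqref{WXi} and $g(g-1)+2p(g,s)=(g+s)(g+s-1)$ we get
$\cH_\cD=\cH(\bl')-2(\partial_x^2\log|\Xi_\cD|)$. Conjugating this by
$\phi_0(x;\bl')/\Xi_\cD$ gives \eqref{ode}, with the help of
\begin{gather*}
  \phi_0^{-1}\circ\cH\circ\phi_0=-4(c_2\partial_\eta^2+c_1\partial_\eta),\qquad
  \partial_x^2=4c_2\partial_\eta^2+2(\partial_\eta c_2)\partial_\eta,\\
  c_1(\eta;\bl)-\partial_\eta c_2=c_1(\eta;\bl-\bd).
\end{gather*}
Thus (c) is the eigenvalue equation in \eqref{eig}.

\paragraph{Proof of (d)}
For J, apply \eqref{vdm} at $\eta=\infty$, with any fixed branches of the
powers. The $r_l$ are the negative numbers $d^\ai_j+\frac12-h$ and
$d^\ait_j+\frac12-g$, together with $n\ge0$ for the column $P_n$. After
multiplication by $G$ the leading powers are $\eta^\ell$ and $\eta^{\ell+n}$.
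Their coefficients are non-zero exactly when no $\beta_l$ vanishes and the
$r_l$ are all different, which is the condition in (d). The coefficient of
$\eta^d$ in $P_d^{(a,b)}$ is $(d+a+b+1)_d/(2^dd!)$, and here $a+b=\pm(g-h)$.
So the condition holds if $g-h\notin\mathbb{Z}$.

For L, write the type I columns as $e^\eta\xi_j$, with $\deg\xi_j=d^\ai_j$, and
call the other columns $y_1,\ldots,y_m$, where $m=N$ or $N+1$. We have
$\partial_\eta^i(e^\eta\xi_j)=e^\eta(1+\partial_\eta)^i\xi_j$. Every
$M\times M$ minor of the type I columns is therefore $e^{M\eta}$ times a
linear combination of minors of $(\partial_\eta^i\xi_j)$, and these have
degree at most $\sum_jd^\ai_j-\binom M2$. In the Laplace expansion along these
columns, the term in which the $y_l$ occupy the first $m$ rows is
\begin{equation*}
  \pm e^{M\eta}\,
  \W[(1+\partial_\eta)^m\xi_1,\ldots,(1+\partial_\eta)^m\xi_M]\,
  \W[y_1,\ldots,y_m].
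\end{equation*}
Both Wronskians have the full order given by \eqref{vdm}, because
$(1+\partial_\eta)^m$ preserves degrees. In every other term the minor of the
$y_l$ has lower order. Multiplying by $G$ gives the degrees $\ell$ and
$\ell+n$.

\paragraph{Proof of (e)}
Termwise differentiation of the hypergeometric series gives the classical
formulas
\begin{gather*}
  \partial_\eta\mu_d(\bl)=-\kappa^\ai_d\,\mu_d(\bl+\bd),\qquad
  \partial_\eta\nu_d(\bl)=-\kappa^\ait_d\,\nu_d(\bl+\bd),\\
  \cF\,\partial_\eta P_n(\bl)=f_nP_{n-1}(\bl+\bd),\\
  (\kappa^\ai_d,\kappa^\ait_d,f_n)=\left\{\begin{array}{ll}
  \bigl(-1,\ g-d-\frac12,\ -2\bigr)&:\text{L}\\[3pt]
  \bigl(\frac12(h-d-\frac12),\ -\frac12(g-d-\frac12),\ -2(n+g+h)\bigr)
  &:\text{J}\end{array}\right.,
\end{gather*}
where the variable is suppressed. Expansion along the constant column gives
$\W[F,1]=\W[-\partial_\eta F]$ and
$\W[F,1,P_n]=\W[-\partial_\eta F,\partial_\eta P_n]$. The first equality means
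\begin{equation}
  P_{\cD,0}(\bl)=\prod_{j=1}^M\kappa^\ai_{d^\ai_j}
  \prod_{j=1}^N\kappa^\ait_{d^\ait_j}\cdot\Xi_\cD(\bl+\bd).
  \label{lowest}
\end{equation}
Insert the second into Jacobi's identity
$\W[\W[F,1],\W[F,P_n]]=\W[F]\,\W[F,1,P_n]$ and use
$G(\bl+\bd)^2=G(\bl)G(\bl+2\bd)$. For $n\ge1$ this yields the forward shift
relation
\begin{equation}
  \cF\,\W[\Xi_\cD(\bl+\bd),P_{\cD,n}(\bl)]
  =f_n\,\Xi_\cD(\bl)P_{\cD,n-1}(\bl+\bd).
  \label{forward}
\end{equation}
By \eqref{lowest} and (a), $\phi_{\cD,0}$ has no node. Hence
$\cH_\cD=\cA_\cD^\dagger\cA_\cD$ with
$\cA_\cD\eqdef\partial_x-(\partial_x\phi_{\cD,0})/\phi_{\cD,0}$. By
\eqref{phiP}, relation \eqref{forward} is the first of
\begin{equation}
  \cA_\cD\phi_{\cD,n}(\bl)=f_n\phi_{\cD,n-1}(\bl+\bd),\quad
  \cA_\cD^\dagger\phi_{\cD,n-1}(\bl+\bd)=-2n\,\phi_{\cD,n}(\bl).
  \label{shifts}
\end{equation}
The second, the backward shift, follows on applying $\cA_\cD^\dagger$, since
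$\cE_n=-2nf_n$. Shape invariance,
\begin{equation}
  \cA_\cD(\bl)\cA_\cD(\bl)^\dagger=\cH_\cD(\bl+\bd)+\cE_1(\bl),
  \label{shape}
\end{equation}
holds because both sides are $-\partial_x^2$ plus a potential and, by
\eqref{shifts}, they agree on the nodeless function $\phi_{\cD,0}(\bl+\bd)$.

Finally we count nodes by induction on $n$, for all allowed $\bl$ together.
For $n\ge1$ the function
\begin{equation*}
  y\eqdef\phi_{\cD,0}^2\,\partial_x(\phi_{\cD,n}/\phi_{\cD,0})
  =f_n\,\phi_{\cD,0}(\bl)\,\phi_{\cD,n-1}(\bl+\bd)
\end{equation*}
has exactly $n-1$ interior zeros. By Rolle's theorem $\phi_{\cD,n}$ has at most
$n$. Moreover $y$ tends to zero at both boundaries by \eqref{phiP}; at $x=0$,
for instance, it is $O(x^{2g+2s+1})$. So
$\partial_xy=-\cE_n\phi_{\cD,0}\phi_{\cD,n}$ has at least $n$ interior zeros.
They are simple, as $\phi_{\cD,n}$ is a non-zero solution of a regular second
order equation. This completes the proof of the theorem.

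%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}
\label{summary}

We have derived the regularity and the completeness of the multi-indexed
Laguerre and Jacobi systems from the single identity \eqref{parseval}. The
reason it applies is that the kernel of the Darboux-Crum operator splits into
a part which is well behaved on the left and a part which is well behaved on
the right. The particular potentials enter this argument only through the
boundary terms, which are controlled by the exponents \eqref{exps}.

The further bounds of \cite{os}, namely $g>N+\frac32$ for L and $g>N+2$,
$h>M+2$ for J, serve to preserve the virtual state properties from one step to
the next, and they are not needed here. The nodelessness of the transformed
virtual states, on which the stepwise method depends, is now a corollary,
since each of them is a ratio of two Wronskians without zeros.

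The degenerate case in (d) does occur within the parameter range of \cite{os}.
For J with $g=h$ and $\cD=\{1^\ai,1^\ait\}$ the two states have the same energy.
Then $\cW$ is constant, and so is $\Xi_\cD$ by \eqref{WXi}, whereas $\ell=3$.
All the other statements of the theorem remain true in such cases. We have
neither used nor claimed that the zeros of $\Xi_\cD$ are simple, which can fail
at special parameter values \cite{hst}. The equivalences between different
index sets noted in \cite{os} are a separate question and are not discussed
here.

The regularity argument also allows eigenstates to be deleted. Adjoin finitely
many eigenfunctions to the type I states, and suppose that $Q(\cE_n)\ge0$ for
all $n$. If $\cW(x_0)=0$, the sum in \eqref{parseval} for $\psi_\epsilon$ is
still $O(\epsilon)$. The $L^2$ limit of $\psi_\epsilon$ is then orthogonal to
every $\phi_n$ with $Q(\cE_n)>0$. It is therefore a finite combination of
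eigenfunctions and hence analytic, which forces $-v^\ai=v^\ait$, contrary to
$v\ne0$. This recovers the sufficiency of the Krein-Adler condition
\cite{adler} for regularity, in the presence of any number of virtual states.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
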